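\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,tikz-cd}
\usepackage[pdfencoding=auto]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introthm}{Theorem \ref{thm:main}}
\newtheorem*{introcor}{Corollary \ref{cor:contractible}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\newcommand{\dom}{\textup{dom}}
\newcommand{\cod}{\textup{cod}}
\newcommand{\ho}{\textup{h}}
\newcommand{\Set}{\textup{\textsf{Set}}}
\newcommand{\Cat}{\textup{\textsf{Cat}}}
\newcommand{\sCat}{\textup{\textsf{sCat}}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\mG}{\mathfrak{G}}
\newcommand{\mF}{\mathfrak{F}}
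\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{The \texorpdfstring{$(\infty,2)$}{(infinity,2)}-categorical pasting theorem by unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $(\infty,2)$-categorical pasting theorem of Columbus and of Hackney, Ozornova, Riehl, and Rovelli, according to which the free 2-category on a pasting scheme is also free as an $(\infty,2)$-category. The proof unfolds the pasting scheme along a path, much as one unfolds a directed graph into a tree. It needs no planar topology, no strict pasting theorem, and no Dwyer maps, and it applies to every 2-computad whose cells have non-empty source and target.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

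An arrangement of 2-cells such as
\[
\begin{tikzcd}[column sep=large]
\bullet \arrow[r, bend left] \arrow[r, bend right] \arrow[r, phantom, "\Downarrow"] \arrow[rr, bend right=60, "\displaystyle\Downarrow"] & \bullet \arrow[r, bend left] \arrow[r, bend right] \arrow[r, phantom, "\Downarrow"] & \bullet
\end{tikzcd}
\]
can be evaluated by whiskering its cells and composing them one after another. This operation, \emph{pasting}, goes back to B\'enabou \cite{Benabou}, and Power \cite{Power} showed that in a 2-category the outcome is independent of the order chosen. In an $(\infty,2)$-category the corresponding assertion is that the possible composites form a contractible space. It was proven by Columbus \cite{Columbus} and, independently, by Hackney, Ozornova, Riehl, and Rovelli \cite{HORR}.

The main theorem of \cite{HORR} compares two simplicial categories attached to a pasting scheme $\cP$. The first, $\mG\cP$, is glued together from the cells of $\cP$, and functors out of it are pasting diagrams. The second, $N_*\mF\cP$, is the homwise nerve of the free 2-category on $\cP$, and functors out of it are pasting diagrams together with a coherent choice of all composites. Our purpose is to give a simpler proof of that theorem. The proof uses only one property of a pasting scheme: it is a \emph{regular} 2-computad, meaning that no cell has an empty source or target path.

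\begin{introthm}
Let $\cP$ be a pasting scheme, or any other regular $2$-computad. Then $\mG\cP \to N_*\mF\cP$ is a trivial cofibration in the model structure for $(\infty,2)$-categories.
\end{introthm}

\begin{introcor}
Every pasting diagram in an $(\infty,2)$-category has a contractible space of composites.
\end{introcor}

\subsection{Unfolding in dimension one}

The method is already visible for a directed graph $X$, regarded as a 1-dimensional simplicial set. Here the pasting theorem says that $X \to N\ho X$ is a weak categorical equivalence, where the homotopy category $\ho X$ is the free category on $X$.

Fix a vertex $p$ and let $E \to X$ be the tree of directed paths starting at $p$. This map is a \emph{left covering}: a simplex lifts uniquely once its initial vertex has been lifted. Moreover, $E$ grows from its root by attaching edges along their sources, so the inclusion of the root is left anodyne. Hence $E$ plays the role of the coslice under $p$, and its fibers, which are sets, compute the mapping spaces out of $p$. So the $(\infty,1)$-category presented by $X$ is a 1-category, necessarily $\ho X$. Proposition \ref{prop:criterion} makes this reasoning precise for an arbitrary simplicial set.

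\subsection{Unfolding in dimension two}

For formal reasons, the map $\mG\cP \to N_*\mF\cP$ is given on homs by $X \to N\ho X$ with $X = \mG\cP(x,y)$. So we need an analogue of the tree for each vertex of $X$, that is, for each path $p$ from $x$ to $y$.

Start from a fresh copy of $p$. Whenever a path that has already been drawn spells the source of a cell of $\cP$, attach a fresh copy of that cell with a fresh target path. This produces a computad $\cU$ over $\cP$, and we take for $E$ the hom of $\mG\cU$ between the ends of the copy of $p$. Then $E \to X$ is a left covering by construction. Each attachment glues a cylinder $K \times \Delta^1$ to $E$ along $K \times \{0\}$, so the inclusion of the root is again left anodyne.

That is the entire proof of the weak equivalence; at no point do we compute $\mF\cP$. We construct $\cU$ in \S\ref{sec:computads} and prove the criterion in \S\ref{sec:coverings}. In \S\ref{sec:main} we combine them, use $\cU$ once more to see that the comparison is a cofibration, and pass to other models.

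\subsection{Related work}

The earlier proofs known to us all rest on a description of the cells of $\mF\cP$. In \cite{HORR}, a study of plane graphs and Power's theorem identify its homs as posets of paths. An induction on faces then reduces the result to a theorem on pushouts of Dwyer maps, proven in \cite{HORR-Dwyer}. Conceptual proofs of the latter have since been given by Sattler \cite{Sattler} and by Haine, Ramzi, and Steinebrunner \cite{HRS}; these replace that one step but not the analysis of $\mF\cP$. Columbus \cite{Columbus} also works from a combinatorial description of the hom-posets, and treats diagrams with some composites prescribed as well.

Campion \cite{Campion} proves an $(\infty,n)$-categorical pasting theorem for torsion-free complexes by showing that certain posets of decompositions are contractible. Chanavat \cite{Chanavat} extends his method to a class that includes all regular 3-polygraphs. In particular, the equivalence for regular 2-computads is already known, and what we offer is the proof.

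Several ingredients are borrowed. Our unfolding is a one-directional version of the \emph{universal $2$-cover} of Guba and Sapir \cite[\S\S7--8]{GS}. They work with invertible cells and use their construction to describe the universal cover of the Squier complex, whose asphericity is due to Farley \cite{Farley}. Proposition \ref{prop:rooted} is the directed counterpart of that description. The name comes from the similar construction for Petri nets \cite{NPW}. Left coverings are standard; see for instance \cite{Nicotra}. The calculation in Lemma \ref{lem:graft} is a variant of one in \cite[\S4.2]{HORR}. The use of simplicial computads to recognize cofibrations and the formal deduction in \S\ref{ssec:models} also follow \cite{HORR}. We do not assume any result of that paper.

\section{Computads and their unfoldings}\label{sec:computads}

In \S\ref{ssec:free} we define $\mG\cP$ and $\mF\cP$ and describe the simplices of the former as words. In \S\ref{ssec:graft} we compute the effect of attaching a single fresh cell, and in \S\ref{ssec:unfold} we iterate this operation. Paths and horizontal composites are written from left to right.

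\subsection{Free constructions on a computad}\label{ssec:free}

\begin{defn}
A \textbf{2-computad} \cite{Street} consists of a directed graph, whose vertices we call \textbf{objects}, and a set of \textbf{cells}. Each cell $\alpha$ has a source path $\dom_\alpha$ and a parallel target path $\cod_\alpha$. The computad is \textbf{regular} if none of these paths is empty. A map of computads sends objects to objects, edges to edges, and cells to cells, preserving sources and targets.
\end{defn}

\begin{ex}
A \textbf{pasting scheme} \cite{Power}, \cite[\S2.1]{HORR} is a finite directed plane graph subject to several conditions, one of which is that each interior face is bounded by two non-empty parallel directed paths. Taking the interior faces as cells, it is a regular 2-computad. The other conditions play no role below.
\end{ex}

Let $\sCat$ be the category of simplicially enriched categories. The $n$-simplices of the homs of $\cA \in \sCat$ are its \textbf{$n$-arrows}. They form a category $\cA_n$, and colimits in $\sCat$ are computed degreewise. For a simplicial set $K$, let $\two[K]$ be the simplicial category with two objects whose only non-identity arrows form a hom $K$ from the first to the second. Attaching $\two[\Delta^n]$ along $\two[\partial\Delta^n]$ freely adjoins, in degree $l$, one arrow for each surjection $[l] \to [n]$.

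\begin{const}\label{const:G}
Let $\cP$ be a 2-computad and $\mG\cP_0$ the free category on its graph, regarded as a discrete simplicial category. Define $\mG\cP$ by the pushout
\[
\begin{tikzcd}[column sep=6em]
\coprod_\alpha \two[\partial\Delta^1] \arrow[r, "{(\dom_\alpha,\,\cod_\alpha)}"] \arrow[d, hook] \arrow[dr, phantom, "\ulcorner" very near end] & \mG\cP_0 \arrow[d] \\
\coprod_\alpha \two[\Delta^1] \arrow[r] & \mG\cP.
\end{tikzcd}
\]
The \textbf{free 2-category} $\mF\cP$ is the corresponding pushout of 2-categories. Writing $N_*$ for the homwise nerve, there is a comparison functor $\mG\cP \to N_*\mF\cP$ that sends each object, edge, and cell to itself.
\end{const}

Thus $(\mG\cP)_n$ is a free category. Its generators, the \textbf{letters} of degree $n$, are the edges of $\cP$ and the symbols $\alpha_1,\dots,\alpha_n$ for each cell $\alpha$. Here $\alpha_i$ stands for the surjection $[n] \to [1]$ whose value is $0$ exactly below $i$. An $n$-simplex of $\mG\cP(x,y)$ is therefore a \textbf{word}: a composable sequence of letters leading from $x$ to $y$. Its first vertex, the \textbf{initial path}, is obtained by substituting $\dom_\alpha$ for every $\alpha_i$. Its last vertex, the \textbf{final path}, is obtained by substituting $\cod_\alpha$.

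Let $\ho$ be the homotopy category functor, left adjoint to the nerve $N$.

\begin{lem}\label{lem:unit}
We have $\mF\cP(x,y) \cong \ho(\mG\cP(x,y))$, compatibly with horizontal composition, and the comparison functor is given on homs by the unit $X \to N\ho X$.
\end{lem}
\begin{proof}
Both $\ho$ and $N$ preserve finite products, so applying them homwise gives an adjunction $\ho_* \dashv N_*$ between simplicial categories and 2-categories. The left adjoint carries the pushout defining $\mG\cP$ to the one defining $\mF\cP$. The unit agrees with the comparison functor on objects, edges, and cells.
\end{proof}

\subsection{Grafting a cell}\label{ssec:graft}

A computad is \textbf{acyclic} if its graph has no directed cycles.

\begin{defn}
Let $r$ be a non-empty path from $a$ to $b$ in a 2-computad $\cV$. To \textbf{graft} a cell onto $r$ is to adjoin a non-empty path $r'$ from $a$ to $b$, all of whose edges and interior objects are new, and a new cell $\beta$ with source $r$ and target $r'$.
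\end{defn}

\begin{lem}\label{lem:graft}
Let $\cV'$ be obtained from an acyclic computad $\cV$ by such a graft. Then $\cV'$ is acyclic, and for any objects $u,v$ of $\cV$ there is a pushout
\[
\begin{tikzcd}
\mG\cV(u,a) \times \{0\} \times \mG\cV(b,v) \arrow[r] \arrow[d, hook] \arrow[dr, phantom, "\ulcorner" very near end] & \mG\cV(u,v) \arrow[d, hook] \\
\mG\cV(u,a) \times \Delta^1 \times \mG\cV(b,v) \arrow[r] & \mG\cV'(u,v).
\end{tikzcd}
\]
\end{lem}
\begin{proof}
The $n$-simplices of $\Delta^1$ name the words $r,\beta_1,\dots,\beta_n,r'$, and the horizontal maps are concatenation.

In each degree, a new object has exactly one incoming and one outgoing letter. So in a word between old objects the new edges occur only in complete blocks $r'$. Any cycle of $\cV'$ meets an old object, and replacing $r'$ by $r$ would turn it into a cycle of $\cV$. Hence $\cV'$ is acyclic. In particular it has no path, and so no word, from $b$ to $a$.

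It follows that a word from $u$ to $v$ that is not in $\mG\cV$ is uniquely of the form $w\,\xi\,w'$, where $w$ and $w'$ are words of $\cV$ and $\xi \in \{\beta_1,\dots,\beta_n,r'\}$. Thus in each degree the bottom map is a bijection between the complements of the two vertical inclusions, and the square is a pushout.
\end{proof}

\subsection{The unfolding at a path}\label{ssec:unfold}

\begin{const}\label{const:unfold}
Let $p$ be a path of length $m \geq 0$ in a regular 2-computad $\cP$. Let $\cU_0$ be the graph $0 \to 1 \to \cdots \to m$, mapped to $\cP$ by $p$. We call $0,\dots,m$ the \textbf{base objects} and write $[i,j]$ for the path from $i$ to $j$ in $\cU_0$.

Given $\cU_k \to \cP$, consider the pairs $(r,\alpha)$, not treated at an earlier stage, in which $\alpha$ is a cell of $\cP$ and $r$ is a path of $\cU_k$ over $\dom_\alpha$. For each of them, one at a time in some well-order, graft a cell onto $r$ whose target has the length of $\cod_\alpha$. Map the new target to $\cod_\alpha$ and the new cell to $\alpha$. These grafts make sense because $\cP$ is regular. Call the result $\cU_{k+1}$. The \textbf{unfolding} of $\cP$ at $p$ is the union
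\[ f \colon \cU = \textstyle\bigcup_k \cU_k \longrightarrow \cP. \]
\end{const}

Since each path of $\cU$ lies in some $\cU_k$, the construction and Lemma \ref{lem:graft} give:
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} For each cell $\alpha$ of $\cP$, every path over $\dom_\alpha$ is the source of exactly one cell over $\alpha$.
\item\label{U2} The computad $\cU$ is acyclic, as is every stage of its construction.
\item\label{U3} The target of a cell of $\cU$ has no base object in its interior, and shares no edge with $\cU_0$ or with the target of another cell.
\end{enumerate}

\begin{lem}\label{lem:lift}
Let $w$ be a word of $\cP$ and $q$ a path of $\cU$ over the initial path of $w$. Then exactly one word over $w$ has initial path $q$.
\end{lem}
\begin{proof}
The letters of $w$ cut its initial path, and hence $q$, into consecutive pieces. To lift $w$ is to choose, over each of its letters, a letter whose initial path is the corresponding piece. For an edge the only choice is the piece itself. For a letter $\alpha_i$ there is exactly one choice by \ref{U1}.
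\end{proof}

\section{Left coverings and nerves}\label{sec:coverings}

This section concerns simplicial sets only. After recalling left coverings in \S\ref{ssec:coverings}, we use them in \S\ref{ssec:criterion} to recognize when a simplicial set presents a 1-category.

Recall that the left anodyne maps are generated, under pushouts, transfinite composites, and retracts, by the horn inclusions $\Lambda^n_k \to \Delta^n$ with $0 \leq k < n$. The inner anodyne maps are generated by those with $0<k<n$. Inner anodyne maps induce isomorphisms on homotopy categories, and both they and trivial fibrations are weak categorical equivalences. We also use two standard facts.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} For every simplicial set $K$, the inclusion $K \times \{0\} \to K \times \Delta^1$ is left anodyne \cite[Corollary 2.1.2.7]{HTT}.
\item\label{L2} If $Q$ is a quasi-category and $\{e\} \to Q$ is left anodyne, then $e$ is an initial object: for $n \geq 1$, every map $\partial\Delta^n \to Q$ sending $0$ to $e$ extends to $\Delta^n$. This is dual to \cite[Tags 02J5 and 06R1]{Kerodon}.
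\end{enumerate}

\subsection{Left coverings}\label{ssec:coverings}

\begin{defn}
A map $E \to X$ is a \textbf{left covering} if, for each simplex $\sigma$ of $X$ and each vertex $e$ over $\sigma(0)$, exactly one simplex over $\sigma$ has first vertex $e$. It is \textbf{rooted} at a vertex $e$ if $\{e\} \to E$ is left anodyne.
\end{defn}

Given a left covering, let $F(p)$ be the set of vertices over $p$. Lifting a 1-simplex from $p$ to $p'$ defines a function $F(p) \to F(p')$. Degenerate 1-simplices act as identities, and lifting 2-simplices shows that the relations of $\ho X$ are respected. So we obtain a functor $F \colon \ho X \to \Set$, whose action we write as $e \mapsto \theta_* e$.

Conversely, a functor $F \colon \ho X \to \Set$ with category of elements $\int F$ defines a left covering
\[ X_F \coloneqq X \times_{N\ho X} N(\textstyle\int F) \longrightarrow X. \]
Its simplices are the pairs $(\sigma,e)$ with $e \in F(\sigma(0))$. If $F$ comes from a left covering $E$, then recording the image and the first vertex of a simplex gives an isomorphism $E \cong X_F$.

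\subsection{A criterion for presenting a 1-category}\label{ssec:criterion}

\begin{prop}\label{prop:criterion}
Let $X$ be a simplicial set.
\begin{enumerate}[label=(\roman*)]
\item\label{crit:bij} If a left covering $E \to X$ is rooted at a vertex $e$ over $p$, then $\theta \mapsto \theta_*e$ is a bijection from the arrows of $\ho X$ with domain $p$ to the vertices of $E$.
\item\label{crit:we} If such a rooted left covering exists for every vertex $p$, then $X \to N\ho X$ is an inner anodyne map followed by a trivial fibration. In particular, it is a weak categorical equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
Attach fillers for inner horns to $X$, one at a time, to obtain a quasi-category $Y$. It has the same vertices and the same homotopy category as $X$. Write $E = X_F$ and extend it to the left covering $Y_F \to Y$. This is a pullback of the nerve of a functor, hence an inner fibration, so $Y_F$ is a quasi-category.

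We claim that $X_F \to Y_F$ is inner anodyne. Attaching a simplex $\sigma$ along $\Lambda^n_k$ adds the simplices $\mu^*\sigma$ for which the image of $\mu \colon [l] \to [n]$ contains $[n] \setminus \{k\}$. Since $k>0$, these all have $\mu(0)=0$. So the simplices added upstairs are the $(\mu^*\sigma,e') = \mu^*(\sigma,e')$ with $e' \in F(\sigma(0))$. In other words, upstairs we attach one simplex along $\Lambda^n_k$ for each such $e'$, which proves the claim. Consequently $\{e\} \to Y_F$ is left anodyne, and $e$ is initial in $Y_F$ by \ref{L2}.

For \ref{crit:bij}, recall that every arrow of $\ho Y$ is represented by a 1-simplex of $Y$. Every vertex of $Y_F$ receives a 1-simplex from $e$, which gives surjectivity. If $\theta_*e = \theta'_*e$, then representatives of $\theta$ and $\theta'$ lift to parallel 1-simplices out of $e$. With a degenerate 1-simplex these form a map $\partial\Delta^2 \to Y_F$, and a filler shows that $\theta=\theta'$.

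For \ref{crit:we}, we show that $Y \to N\ho Y$ lifts against each $\partial\Delta^n \to \Delta^n$. This is clear for $n \leq 1$. For $n \geq 2$, let $g \colon \partial\Delta^n \to Y$ and $\tau \colon \Delta^n \to N\ho Y$ be compatible, and choose $X_F$ rooted at a vertex $e$ over $g(0)$. Lift $\tau$ to the simplex of $N(\int F)$ that starts at $e$. Together with $g$, this defines a map $\partial\Delta^n \to Y_F$ sending $0$ to $e$. Fill it and project the filler to $Y$. The result extends $g$, and it lies over $\tau$ because in a nerve a simplex of dimension at least $2$ is determined by its boundary.
\end{proof}

\section{The pasting theorem}\label{sec:main}

We state the theorem in \S\ref{ssec:statement}. The comparison functor is shown to be a weak equivalence in \S\ref{ssec:we} and a cofibration in \S\ref{ssec:cof}. Other models of $(\infty,2)$-categories are treated in \S\ref{ssec:models}. Throughout, $\cP$ is a regular 2-computad.

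\subsection{The statement for simplicial categories}\label{ssec:statement}

The \textbf{model structure for $(\infty,2)$-categories} on $\sCat$ is the one that \cite[Proposition A.3.2.4]{HTT} associates to the Joyal model structure. We need two of its features. Its cofibrations are generated by the inclusion of the empty category into the terminal one and the maps $\two[\partial\Delta^n] \to \two[\Delta^n]$. A functor that is bijective on objects and a weak categorical equivalence on each hom is a weak equivalence.

\begin{thm}\label{thm:main}
Let $\cP$ be a pasting scheme, or any other regular $2$-computad. Then $\mG\cP \to N_*\mF\cP$ is a trivial cofibration in the model structure for $(\infty,2)$-categories.
\end{thm}

This is the conjunction of Corollary \ref{cor:we} and Proposition \ref{prop:cof} below.

\subsection{The comparison is a weak equivalence}\label{ssec:we}

\begin{prop}\label{prop:rooted}
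Let $f \colon \cU \to \cP$ be the unfolding at a path of length $m$, and let $0 \leq i \leq j \leq m$. Then $\mG\cU(i,j) \to \mG\cP(fi,fj)$ is a left covering rooted at $[i,j]$.
\end{prop}
\begin{proof}
It is a left covering by Lemma \ref{lem:lift}. The simplicial set $\mG\cU_0(i,j)$ is the single vertex $[i,j]$. By Lemma \ref{lem:graft} and \ref{L1}, each graft enlarges the hom from $i$ to $j$ by a left anodyne map. Words are finite, so the inclusion $\mG\cU_0(i,j) \to \mG\cU(i,j)$ is the transfinite composite of these maps.
\end{proof}

\begin{cor}\label{cor:we}
The functor $\mG\cP \to N_*\mF\cP$ is a weak equivalence.
\end{cor}
\begin{proof}
It is the identity on objects. By Lemma \ref{lem:unit}, it is given on homs by $X \to N\ho X$ with $X = \mG\cP(x,y)$. A vertex of $X$ is a path $p$, and Proposition \ref{prop:rooted}, applied to the unfolding at $p$ with $i=0$ and $j=m$, provides a left covering rooted over $p$. Now apply Proposition \ref{prop:criterion}\ref{crit:we}.
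\end{proof}

\begin{rmk}
Regularity cannot simply be dropped. Suppose $\cP$ has one object, no edges, and one cell. The hom of $\mG\cP$ is then the James construction on a circle, which has the homotopy type of $\Omega S^2$. The hom of $N_*\mF\cP$ is the nerve of the monoid $\mathbb{N}$, which has the homotopy type of $S^1$.
\end{rmk}

\begin{rmk}
Although we have not used the strict pasting theorem, its uniqueness statement can be read off. Suppose that $\cP$ is built by successive grafts from a linear graph $p$ with ends $s$ and $t$. Every pasting scheme has this form; see \cite[Proposition 2.10]{Power} and \cite[\S2.2]{HORR}. By Lemma \ref{lem:graft} and \ref{L1}, the identity of $\mG\cP(s,t)$ is a left covering rooted at $p$. So by Proposition \ref{prop:criterion}\ref{crit:bij} there is exactly one 2-cell of $\mF\cP$ from $p$ to each parallel path.
\end{rmk}

\subsection{The comparison is a cofibration}\label{ssec:cof}

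An $n$-arrow $\sigma$ of $N_*\mF\cP$ is a string $(\theta_1,\dots,\theta_n)$ of vertically composable 2-cells, starting from an initial path $p$. We must understand how $\sigma$ factors horizontally. Let $m$ be the length of $p$ and $\cU$ the unfolding at $p$. The \textbf{trace} of $\sigma$ is the path
\[ (\theta_n \circ \cdots \circ \theta_1)_*[0,m] \]
from $0$ to $m$ in $\cU$.

The lift of a concatenation of words is the concatenation of their lifts. Any two 2-cells can be written as vertical composites of equally many words of degree $1$, so it follows that
\begin{equation}\label{eq:concat}
(\theta \cdot \theta')_*(q \cdot q') = \theta_*q \cdot \theta'_*q'
\end{equation}
whenever $q$ and $q'$ are consecutive paths of $\cU$ over the sources of $\theta$ and $\theta'$.

\begin{lem}\label{lem:cut}
Let $p = p_1 \cdots p_d$ be a decomposition into subpaths, and let $k_c$ be the length of $p_1\cdots p_c$, with $k_0=0$. There is at most one factorization $\sigma = \sigma^1 \cdots \sigma^d$ in which each $\sigma^c$ has initial path $p_c$. There is one if and only if the trace of $\sigma$ passes through all the base objects $k_c$.
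\end{lem}
\begin{proof}
If a 2-cell with source $p$ factors as $\theta = \theta^1 \cdots \theta^d$ in this way, then \eqref{eq:concat} gives
\[ \theta_*[0,m] = \theta^1_*[k_0,k_1] \cdots \theta^d_*[k_{d-1},k_d]. \]
Taking $\theta = \theta_n \circ \cdots \circ \theta_1$ shows that the condition on the trace is necessary. Moreover, by \ref{U2} the left side determines each factor on the right, and this factor determines $\theta^c$ by Propositions \ref{prop:rooted} and \ref{prop:criterion}\ref{crit:bij}. So the factors of $\theta_1$ are unique. Their targets decompose the source of $\theta_2$, and the same argument, in the unfolding at that path, shows that the factors of $\theta_2$ are unique. Continuing in this way proves uniqueness for $\sigma$.

Now suppose that the trace passes through all the $k_c$. Write each $\theta_l$ as a vertical composite of words of degree $1$ and lift these in turn, obtaining a chain of words of $\cU$ leading from $[0,m]$ to the trace. If the final path of a word passes through a base object, then by \ref{U3} the word itself does, and hence so does its initial path. Working backwards from the trace, we see that every word in the chain passes through every $k_c$. Cut all the words at these objects. For each $c$, the $c$th pieces form a chain starting at $[k_{c-1},k_c]$. Project these chains to $\cP$, and let $\theta_l^c$ be the vertical composite of the $c$th pieces coming from $\theta_l$. The interchange law gives $\theta_l = \theta_l^1 \cdots \theta_l^d$, so $\sigma^c = (\theta^c_1,\dots,\theta^c_n)$ defines the required factorization.
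\end{proof}

An arrow of a category is \textbf{atomic} if it is neither an identity nor a composite of two non-identity arrows.

\begin{prop}\label{prop:cof}
The functor $\mG\cP \to N_*\mF\cP$ is a cofibration.
\end{prop}
\begin{proof}
No cell has empty source, so an $n$-arrow of $N_*\mF\cP$ is an identity exactly when its initial path is empty. For any other $n$-arrow $\sigma$, let $K(\sigma)$ be the set of base objects in the interior of its trace. By Lemma \ref{lem:cut}, the factorizations of $\sigma$ into non-identity arrows correspond bijectively to the subsets of $K(\sigma)$, and passing to a smaller subset composes adjacent factors. So exactly one factorization has all its factors atomic, namely the one given by all of $K(\sigma)$. Hence $(N_*\mF\cP)_n$ is free on its atomic arrows, and $\sigma$ is atomic if and only if $K(\sigma) = \varnothing$. Degeneracies change neither the initial path nor the trace, so they preserve and reflect atomicity.

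Next consider the letters of $\mG\cP$. An edge is atomic in $N_*\mF\cP$ because it has length one. The letter $\alpha_i$ becomes the string with $\alpha$ in position $i$ and identities elsewhere. Its trace is the target of the cell over $\alpha$ with source $[0,m]$. By \ref{U3}, this path has no interior base object, differs from $[0,m]$, and is different for different cells $\alpha$ with the same source. So the letters map to atomic arrows, and the cells of $\cP$ are distinct non-identity 2-cells of $\mF\cP$. Thus in each degree $\mG\cP$ is the subcategory freely generated by some of the atomic arrows.

It remains to attach the others, as is usual for simplicial computads \cite[\S16.2]{Riehl}. By the Eilenberg--Zilber lemma, every atomic arrow outside $\mG\cP$ is uniquely a degeneracy of a non-degenerate atomic arrow outside $\mG\cP$, and all such degeneracies occur. Let $\cA^n$ be the simplicial subcategory generated by $\mG\cP$ and the arrows of degree at most $n$. Then $\cA^0 = \mG\cP$ and $\bigcup_n \cA^n = N_*\mF\cP$. In each degree, $\cA^n$ arises from $\cA^{n-1}$ by freely adjoining the degeneracies of the non-degenerate atomic $n$-arrows outside $\mG\cP$. The boundaries of these $n$-arrows lie in $\cA^{n-1}$. Therefore $\cA^{n-1} \to \cA^n$ is a pushout of a coproduct of copies of $\two[\partial\Delta^n] \to \two[\Delta^n]$.
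\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rmk}
The maps $\mG\cP(x,y) \to N\mF\cP(x,y)$ are in fact inner anodyne, as Columbus showed for pasting schemes \cite{Columbus}. Indeed, they are monomorphisms by the preceding proof, so each is a retract of the inner anodyne map in Proposition \ref{prop:criterion}\ref{crit:we}.
\end{rmk}

\subsection{Other models}\label{ssec:models}

The passage to other models is formal, and we carry it out as in \cite[\S4.4]{HORR}. Let $\Cat_{(\infty,2)}$ be a theory of $(\infty,2)$-categories in the sense of Barwick and Schommer-Pries \cite{BSP}. This is a presentable, cartesian closed $(\infty,1)$-category with a nerve functor $N$ defined on compact gaunt 2-categories, where \textbf{gaunt} means that all invertible 1-cells and 2-cells are identities. Any two such theories are related by an equivalence compatible with the nerves \cite{BSP}. One of them is presented by $\sCat$, with nerve $N_*$; see \cite{BSP} and, for the identification of the nerve, \cite{MOR}.

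Let $\cP$ be a finite regular 2-computad, for instance a pasting scheme. Then $\mF\cP$ is finitely presented. It is gaunt because the number of edges in a 1-cell and the number of generating cells in a 2-cell are additive under composition. Define $\mG\cP \in \Cat_{(\infty,2)}$ by starting from the objects of $\cP$ and attaching its edges and then its cells, now by pushouts in $\Cat_{(\infty,2)}$.

\begin{thm}\label{thm:models}
The comparison $\mG\cP \to N\mF\cP$ is an equivalence in every theory of $(\infty,2)$-categories.
\end{thm}
\begin{proof}
In $\sCat$, the edges and cells are attached by pushouts of cofibrant objects along cofibrations, and these are homotopy pushouts. So in the theory presented by $\sCat$ the statement follows from Theorem \ref{thm:main}. An equivalence of theories preserves colimits and nerves, and therefore transports the statement to any other theory.
\end{proof}

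A \textbf{pasting diagram} of shape $\cP$ in an $(\infty,2)$-category $\cC$ is a map $d \colon \mG\cP \to \cC$. Its \textbf{space of composites} is the fiber over $d$ of the restriction map $\cC^{N\mF\cP} \to \cC^{\mG\cP}$. By Theorem \ref{thm:models} this map is an equivalence, so its fibers are terminal.

\begin{cor}\label{cor:contractible}
Every pasting diagram in an $(\infty,2)$-category has a contractible space of composites. \qed
\end{cor}

\end{document}
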